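\documentclass[pra,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stability of a dipolar boson-fermion mixture for arbitrarily large numbers of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a mean-field hydrodynamic model have suggested that a trapped dipolar boson-fermion mixture, such as $^{164}$Dy-$^{161}$Dy, always collapses above a critical number of atoms. We prove that this is false when the bosonic scattering length $a_b$ exceeds the dipolar length $a_{dd}$. For an open set of harmonic traps, the stray field of $N_b$ bosons holds the fermions in a stable ring. The ring carries of order $N_b^{1/5}$ fermions, so that both atom numbers are unbounded. In a trap common to both species, the condensate instead screens the fermionic dipoles. The critical number of fermions then diverges as the power $-3/2$ of the difference between the boson-boson and boson-fermion couplings, with a coefficient that we determine exactly. Both laws are sharp among nodeless states of bounded fermion density. For $a_b<a_{dd}$ we prove, in the same class, that a critical number does exist.
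\end{abstract}

\maketitle

\section{Introduction}

Dipoles placed head to tail attract, and a dipolar Bose-Einstein condensate (BEC) can therefore collapse \cite{review}. If the scattering length $a_b$ is below the dipolar length $a_{dd}$, computations find a stable BEC only up to a critical number of atoms, even in a disk-shaped trap \cite{ronen}. In this regime collapsing solutions \cite{cms} and, for weak traps, stable states \cite{bj} have been constructed rigorously. If $a_b>a_{dd}$, a BEC of any size is stable, and its Thomas-Fermi (TF) density is an inverted paraboloid \cite{ego}.

Spin-polarized dipolar fermions, such as $^{161}$Dy \cite{lev}, have no contact repulsion to offset the dipolar attraction. The Fermi pressure protects them only at low density. A critical number of fermions is accordingly found in TF theory \cite{goral} and in Hartree-Fock theory \cite{baillie}.

In a nondipolar mixture the bosons induce an attraction between the fermions, which fixes the stability limit of the uniform gas \cite{viverit,bijlsma}. M{\o}lmer noted that the bosons also flatten the potential felt by the fermions when the two contact couplings are equal \cite{molmer}. Adhikari \cite{adhikari} introduced a mean-field model for the dipolar mixture and computed stability diagrams for $^{164}$Dy-$^{161}$Dy. He concluded that the mixture has a critical total number of atoms whatever the other parameters are, and that the bosons promote the collapse of the fermions. We know of no later determination of this stability boundary.

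Dysprosium mixtures with adjustable isotopes and populations are now being prepared \cite{jiang}. Here we study the model of Ref.~\cite{adhikari} analytically, with its gradient terms and without a variational ansatz. We show that a critical number need not exist for $a_b>a_{dd}$. A large BEC can hold an arbitrarily large number of fermions in a stable state, although their own interaction is purely dipolar. We find the law of growth of this number in two geometries. One is a ring outside the BEC. A ring-shaped potential well was noticed in Ref.~\cite{ego} as a route to instability of a single BEC with $a_b<a_{dd}$. In the mixture such a well leads to stability.

Section II sets up the model, a criterion for stability and the potential felt by the fermions. Section III states and proves the results. Section IV summarizes them and discusses their limits.

\section{Mean-field hydrodynamic model}

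We use units $\hbar=m_b=\omega_b=1$ and omit three-body loss, which does not enter the stability diagrams. With $n_j=|\psi_j|^2$ and $\int n_j=N_j$, $j=b,f$, the equations of Ref.~\cite{adhikari} are $i\partial_t\psi_j=H_j\psi_j$, where
\begin{align}
H_b&=-\kappa_b\Delta+V_b+U_{bb}n_b+U_{bf}n_f,\\
H_f&=-\kappa_f\Delta+V_f+e'(n_f)+U_{bf}n_b+U_{ff}n_f .
\end{align}
Here $\kappa_b=1/2$, $\kappa_f=m_b/8m_f$, $e(n)=\frac35An^{5/3}$ and $A=(6\pi^2)^{2/3}m_b/2m_f$. The proofs hold for any $\kappa_f>0$. The traps $V_j$ are harmonic and symmetric about the polarization axis $z$. The interactions are the operators
\begin{equation}
U_{ij}=g_{ij}+d_id_j(3P-1),
\end{equation}
where $P$ multiplies Fourier transforms by $k_z^2/k^2$. The contact couplings are $g_{bb}=4\pi a_b$, $g_{bf}=2\pi a_{bf}(1+m_b/m_f)$ and $g_{ff}=0$. Further, $d_b^2=4\pi a_{dd}$, and $d_f/d_b$ is the ratio of the magnetic moments. The energy is
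\begin{equation}
E=\sum_j\int\big(\kappa_j|\nabla\psi_j|^2+V_jn_j\big)+\int e(n_f)+\frac12\sum_{ij}\langle n_i,U_{ij}n_j\rangle .
\end{equation}
It is defined on the space $\Sigma$ with norm $\|\psi\|_\Sigma^2=\int(|\nabla\psi|^2+(1+|x|^2)|\psi|^2)$, and it is unbounded below. We write $\|\cdot\|$ for the $L^2$ norm and $c,C$ for positive constants.

By a \emph{state} we mean a nodeless stationary solution $\psi_j=e^{-i\mu_jt}u_j$, with $0<u_j\in\Sigma$. By elliptic regularity $u_j$ is smooth and decays rapidly. Being positive, it is the ground state of $H_j$, and
\begin{equation}\label{gsr}
\langle\xi,(H_j-\mu_j)\xi\rangle=\kappa_j\int n_j|\nabla(\xi/u_j)|^2 .
\end{equation}
A state is \emph{stable} if it is a local minimum of $E$ in $\Sigma$ at fixed $N_b,N_f$. Varying $n_j\to n_j(1+t\eta_j)$, with $\eta_j$ bounded and Lipschitz and $\int n_j\eta_j=0$, shows that a stable state obeys
\begin{equation}\label{second}
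\sum_j\frac{\kappa_j}2\int n_j|\nabla\eta_j|^2+\int e''(n_f)n_f^2\eta_f^2+\sum_{ij}\langle n_i\eta_i,U_{ij}n_j\eta_j\rangle\ge0 .
\end{equation}

\subsection{A criterion for stability}

Except in Theorem 3 we assume $a_b>a_{dd}$. Set
\begin{equation}
\alpha=g_{bb}-d_b^2>0,\qquad \Gamma=d_f^2+\frac{(g_{bf}-d_bd_f)^2}{\alpha},\qquad n_c=\Big(\frac{2A}{3\Gamma}\Big)^3 .
\end{equation}
The density $n_c$ is the instability point of the uniform mixture, as in Ref.~\cite{viverit}. Dropping the nonnegative term containing $P$ and completing the square gives, for real $y_b,y_f$,
\begin{equation}\label{gamma}
\sum_{ij}\langle y_i,U_{ij}y_j\rangle\ge-\Gamma\|y_f\|^2 .
\end{equation}
We define a \emph{modified model} $\tilde E$ by replacing $e$ with $\tilde e(n)=e(n)+\Gamma(n-n_c)_+^2$. Then $\tilde e''\ge\Gamma$ and $\tilde e'(n)\ge\frac32\Gamma n$.

\medskip\noindent\textbf{Lemma 1.} \emph{For given atom numbers the modified model has exactly one state, and it is axially symmetric. If $\max n_f<n_c$, it is a stable state of the original model, and it is orbitally stable in time.}

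\emph{Proof.} By Eq.~(\ref{gamma}), $\tilde E$ dominates the kinetic and trap energies. Since $\Sigma$ embeds compactly in $L^2\cap L^4$, a minimizer exists, and it can be taken positive.

Let $u$ be any state of $\tilde E$. Let $\psi$ have the same atom numbers, and put $y_j=|\psi_j|^2-n_j$. Then
\[
\tilde E[\psi]-\tilde E[u]=\sum_j\langle\psi_j,(H_j-\mu_j)\psi_j\rangle+\frac12\sum_{ij}\langle y_i,U_{ij}y_j\rangle+\int\big[\tilde e(n_f+y_f)-\tilde e(n_f)-\tilde e'(n_f)y_f\big].
\]
The last two terms have a nonnegative sum, by Eq.~(\ref{gamma}) and $\tilde e''\ge\Gamma$. Each $H_j$ has a spectral gap. The first term is therefore at least $c\,D^2$, where $D$ is the $\Sigma$ distance from $\psi$ to the phase orbit of $u$. This gives uniqueness, and hence symmetry.

If $\max n_f<n_c$, then $(|\psi_f|^2-n_c)_+^2\le C(|\psi_f|-u_f)^6$. By Sobolev's inequality,
\[
E[\psi]-E[u]\ge cD^2-CD^6 .
\]
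Conservation of energy and atom numbers then keeps a solution that starts near the orbit close to it for all time. This is the argument of Ref.~\cite{cl}; local existence in $\Sigma$ follows as in Ref.~\cite{cms}. \hfill$\square$

\subsection{The potential felt by the fermions}

Put $R=N_b^{1/5}$. The TF density of the bosons alone is \cite{ego}
\[
n^0(x)=R^2\nu(x/R),\qquad \nu=(\nu_0-q)_+,\qquad q=q_\rho\rho^2+q_zz^2,\qquad \textstyle\int\nu=1 .
\]
Let $\Omega$ be the ellipsoid where $\nu>0$. We need the TF equation outside $\Omega$ as well:
\begin{equation}\label{tf}
V_b+U_{bb}\nu=\mu_0+h,\qquad h=0\ \text{in }\Omega,\qquad h\ge\alpha(q-\nu_0)_+ .
\end{equation}
To see this, let $b_i$ be the semiaxes of $\Omega$ and $m_t=1-\sum_i x_i^2/(b_i^2+t)$. Ferrers' formula \cite{chandra} gives
\[
P\nu=-\partial_z^2(-\Delta)^{-1}\nu=-\frac{\nu_0b_1b_2b_3}{8}\,\partial_z^2\int_0^\infty\frac{(m_t)_+^2\,dt}{\prod_i(b_i^2+t)^{1/2}} .
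\]
Write $(m_t)_+^2=m_t^2-(m_t)_-^2$. The function $(m_t)_-^2$ is convex in $x$ and vanishes in $\Omega$. Thus $P\nu$ is a quadratic polynomial plus a nonnegative function that vanishes in $\Omega$. Since $U_{bb}=\alpha+3d_b^2P$, Eq.~(\ref{tf}) follows once the polynomial part of $U_{bb}\nu$ cancels the trap. Its coefficients of $-\rho^2$ and $-z^2$ are $q_\rho$ and $q_z$ times factors between $\alpha$ and $\alpha+9d_b^2$, so by continuity every trap is obtained. The profile is unique because the TF energy is strictly convex.

To leading order a fermion feels the potential $R^2w(x/R)$, with
\begin{equation}
w=V_f+U_{bf}\nu .
\end{equation}
Let $\mathcal M$ be the set where $w$ takes its global minimum. We consider two cases.
\begin{itemize}
\item \emph{Central case:} $\mathcal M=\{0\}$. This minimum is nondegenerate, because $w$ is quadratic in $\Omega$. We put $L=1$.
\item \emph{Ring case:} $\mathcal M$ is a circle in the plane $z=0$ outside $\bar\Omega$, and the Hessian of $w$ normal to the circle is positive definite. We put $L=R=N_b^{1/5}$.
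\end{itemize}
Both conditions are open in the parameters, and both occur for equal moments $d_f=d_b$.

For a common trap $V_f=V_b$, put $\delta=g_{bb}-g_{bf}$. Then $w=\mu_0+h-\delta\nu$, and the central case holds whenever $\delta>0$.

For an example of the ring case, take bosonic trap frequencies with $\omega_z^2/\omega_\rho^2=(5a_b+4a_{dd})/(5a_b-2a_{dd})$. Then $\Omega$ is a ball \cite{ego}, say of radius $b$. With $r=|x|$ and $\Lambda=\min(1,b^5/r^5)$ one has $(3P-1)\nu=\frac25q_\rho(\rho^2-2z^2)\Lambda$. Put $V_f=\frac12(c_\rho\rho^2+c_zz^2)$ and $G=\omega_z^2-\omega_\rho^2=\frac{12}5d_b^2q_\rho$. Then
\[
w=\tfrac12c_\rho r^2+\tfrac16Gr^2\Lambda+g_{bf}\nu+\tfrac12z^2(c_z-c_\rho-G\Lambda).
\]
The ring case holds, with a ring of radius $tb$, if
\begin{equation}\label{example}
c_z-c_\rho>G>2c_\rho,\qquad g_{bf}t^3>d_b^2,\qquad t=(G/2c_\rho)^{1/5}.
\end{equation}
For $^{164}$Dy-$^{161}$Dy, $a_{dd}=132.7a_0$. Conditions (\ref{example}) are met by $a_b=150a_0$ and $a_{bf}=110a_0$, with $\omega_z/\omega_\rho\approx1.63$, $c_\rho=\omega_\rho^2/4$ and a fermionic aspect ratio $3.8$.

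\section{Analytical results}

\subsection{The stability boundary}

In the following, $M$ is an arbitrary fixed bound on the fermion density. No bound is placed on the boson density.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $a_b>a_{dd}$, in the ring case or the central case. There are constants $c$ and $C_M$ such that, for all sufficiently large $N_b$:}

(i) \emph{for every $N_f\le cL$ there is a stable and orbitally stable state, with $n_f<n_c$;}

(ii) \emph{for $N_f>C_ML$ there is no state with $n_f\le M$.}

\medskip
In the ring case the mixture thus has no critical number for either species, and the largest number of fermions is of order $N_b^{1/5}$. In the central case the number of bosons is unlimited. For a common trap we can also locate the fermionic threshold. Put $g=g_{bb}$, $n_*=(2A/3g)^3$ and
\begin{equation}\label{Nstar}
N_*=\frac{4\pi}{3}\,\frac{\mathcal I\,n_*}{q_\rho\sqrt{q_z}}\Big(\frac{gn_*}{2\delta}\Big)^{3/2},\qquad
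\mathcal I=3\int_0^1y^2(1-y)^3(1+2y)^{3/2}dy\approx0.1282 .
\end{equation}

\noindent\textbf{Theorem 2.} \emph{Let $a_b>a_{dd}$, $d_f=d_b$ and $V_f=V_b$. For every $\varepsilon>0$ and $M$ there is a $\delta_0>0$ with the following property. If $0<\delta<\delta_0$ and $N_b$ is large enough, depending on $\delta$, then:}

(i) \emph{for every $N_f\le(1-\varepsilon)N_*$ there is a stable and orbitally stable state, with $n_f<n_c$;}

(ii) \emph{for $N_f\ge(1+\varepsilon)N_*$ there is no stable state with $n_f\le M$.}

\medskip
In ordinary units, with $l_0=\sqrt{\hbar/m_b\omega_b}$,
\begin{equation}
N_*\approx0.0262\,\Big(\frac{m_b}{m_f}\Big)^{15/2}\Big(\frac{l_0}{a_b}\Big)^6\Big(\frac{\omega_b}{\bar\omega}\Big)^3\Big(1-\frac{g_{bf}}{g_{bb}}\Big)^{-3/2}.
\end{equation}
Here $\bar\omega$ is the geometric mean frequency of a boson in the potential $gq$. As a complement, the next result shows that the condition on $a_b$ cannot be dropped. It covers the value $a_b=100a_0$ used in Ref.~\cite{adhikari}.

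\medskip\noindent\textbf{Theorem 3.} \emph{Let $a_b<a_{dd}$, with arbitrary $a_{bf}$, $d_f$ and traps. Then $N_b+N_f$ is bounded over all stable states with $N_b\ge1$ and $n_f\le M$.}

\subsection{The field of a large condensate}

The fermions respond to energies of order one, whereas the potential of the BEC is of order $R^2$. We therefore need a local bound on the error of the TF approximation. We write $X\lesssim Y$ for $X\le C(\ln R)^CY$, and $s(x)$ for the distance from $x$ to $R\mathcal M$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $n=u^2$ be the ground state of $N_b$ bosons alone, and let $W=V_f+U_{bf}n$. There are numbers $W_R$ and a fixed $\epsilon_0>0$ such that}
\[
W=W_R+R^2\big[w(x/R)-\min w\big]+\sigma ,
\]
\emph{where:}

(a) \emph{$\|\sigma\|_{L^6(B)}\lesssim R^{13/10}$ on every unit ball $B$;}

(b) \emph{in the region $s\le\epsilon_0R$, $\sigma=\sigma_1+\sigma_2$ with $|\sigma_1|\lesssim s/R$ and $\|\sigma_2\|\lesssim R^{-1/2}$;}

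(c) \emph{in the central case, $n\ge cR^2$ for $s\le\epsilon_0R$.}

\medskip
We use two standard facts \cite{stein}. Let $\mathcal T$ be a Fourier multiplier that is homogeneous of degree zero and smooth away from the origin, such as $U_{ij}$ or $U_{bb}^{-1}$. First, $\mathcal T$ is bounded on $L^p$ for $1<p<\infty$. Second, its kernel is smooth and homogeneous of degree $-3$ away from the origin. Hence, if $F$ vanishes on a ball $B_r$ of radius $r$,
\begin{equation}\label{far}
|\nabla^j\mathcal TF|\le Cr^{-3/2-j}\|F\|\quad\text{on }B_{r/2},\qquad j=0,1 .
\end{equation}
Applied to $\mathcal T=U_{bf}$, these facts control $U_{bf}(n-n^0)$, which is $\sigma$ up to a constant.

\emph{Proof of Lemma 2.} Put $\zeta=n-n^0$, $\theta=\ln n$ and $h_R=R^2h(x/R)$. By Eq.~(\ref{tf}), the equation for $u$ is
\begin{equation}\label{Q}
Q\equiv\kappa_b\,\Delta u/u=h_R+U_{bb}\zeta-\mu'
\end{equation}
for a constant $\mu'$.

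\emph{Step 1: global bounds.} Let $\tilde u=\gamma\min(\sqrt{n^0},n^0)$, with $\gamma$ chosen so that $\tilde n=\tilde u^2$ has integral $N_b$. The set $t<n^0<t+dt$ has volume at most $CR\,dt$, and $|\nabla n^0|\le CR$. It follows that $\gamma=1+O(R^{-4})$, $\|\tilde n-n^0\|^2\le CR$ and $\|\nabla\tilde u\|^2\lesssim R^3$. Integrating Eq.~(\ref{Q}) against $\tilde n-n$ gives
\[
\kappa_b\!\int\!\Big[\tfrac14(n+\tilde n)|\nabla\theta|^2-\tilde u\nabla\tilde u\cdot\nabla\theta\Big]+\int h_Rn+\langle\zeta,U_{bb}\zeta\rangle=\langle U_{bb}\zeta,\tilde n-n^0\rangle .
\]
Since $U_{bb}\ge\alpha$ and $h_R\ge0$, the Schwarz inequality yields
\begin{equation}\label{global}
\|\zeta\|^2+\int(n+\tilde n)|\nabla\theta|^2\lesssim R^3 .
\end{equation}
Integrating Eq.~(\ref{Q}) against $\tilde n$ alone gives $|\mu'|N_b\lesssim R^3+\|\zeta\|\,\|\tilde n\|\lesssim R^5$. Thus $|\mu'|\lesssim1$.

\emph{Step 2: local bounds.} Take any ball $B_r$ with $1\le r\le R$. Let $\chi$ be a smooth cutoff equal to $1$ on $B_r$ and supported in $B_{2r}$. Call the ball \emph{inner} if $B_{4r}\subset R\Omega$. On $B_{2r}$ we have $n^0\ge cRr$ and $|\nabla^jn^0|\le Cn^0r^{-j}$ for an inner ball, and $n^0\le CRr$ for any other ball.

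Put $p=n^0$ and $c_0=0$ for an inner ball. Otherwise put $p=0$ and $c_0=\Delta V_b$. The Laplacian of Eq.~(\ref{Q}) is a local equation on $B_{2r}$:
\[
\Delta Q=\mathcal L(n-p)+c_0,\qquad \mathcal L=\alpha\Delta+3d_b^2\partial_z^2 .
\]
We multiply it by $\chi^4(n-p)$ and integrate by parts. We use $Q=\kappa_b(\frac12\Delta\theta+\frac14|\nabla\theta|^2)$ and its consequence $n\nabla Q=\frac{\kappa_b}2\,\mathrm{div}(nD^2\theta)$, where $D^2\theta$ is the Hessian. The terms are
\begin{align*}
\int\chi^4n\,\Delta Q&=\frac{\kappa_b}2\int nD^2\theta:\nabla(\chi^4\nabla\theta+\nabla\chi^4)\\
&\ge\frac{\kappa_b}4\int\chi^4n|D^2\theta|^2-C\int_{B_{2r}}n\big(r^{-2}|\nabla\theta|^2+r^{-4}\big),\\
\Big|\int\chi^4p\,\Delta Q\Big|&=\Big|\int Q\,\Delta(\chi^4p)\Big|\le C\int_{B_{2r}}p\big(r^{-2}|\nabla\theta|^2+r^{-4}\big),\\
\int\chi^4(n-p)\mathcal L(n-p)&\le-\frac\alpha2\int\chi^4|\nabla(n-p)|^2+Cr^{-2}\int_{B_{2r}}(n-p)^2 .
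\end{align*}
By Eq.~(\ref{global}), $\int_{B_{2r}}n\lesssim R^2r^3$. Also $p\le C\tilde n$ on $B_{2r}$. Altogether,
\begin{equation}\label{local}
\int\chi^4\big(n|D^2\theta|^2+|\nabla(n-p)|^2\big)\lesssim
\begin{cases}R^3r^{-2}&\text{for an inner ball,}\\ R^3r^{-2}+R^2r^3&\text{otherwise.}\end{cases}
\end{equation}

Now take $r=R^{1/5}$. For a ball that is not inner, $\int_{B_r}|\nabla n^0|^2\le CR^2r^3$. In both cases Sobolev's inequality gives $\|\zeta\|_{L^6(B_r)}\lesssim R^{13/10}$. Split $\zeta$ into its parts inside and outside $B_r$. The $L^6$ bound and Eq.~(\ref{far}) give $\|U_{bf}\zeta\|_{L^6(B)}\lesssim R^{13/10}$ on the concentric unit ball. The constant subtracted below is $\lesssim1$, so (a) follows.

On a unit cube, H\"older's and Sobolev's inequalities give, for any $\varepsilon>0$,
\begin{equation}\label{form}
\int|F|\xi^2\le\varepsilon\int|\nabla\xi|^2+C_\varepsilon\big(1+\|F\|_{L^p}^{2p/(2p-3)}\big)\int\xi^2,\qquad p=2,6 .
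\end{equation}
For $F=U_{bb}\zeta$ or $F=\sigma$, with $p=6$, the last coefficient is $\lesssim R^{26/15}=o(R^2)$.

\emph{Step 3: the ring case.} For small $\epsilon_0$ we have $h_R\ge cR^2$ in the region $s\le4\epsilon_0R$. Let $\chi$ be a cutoff on the scale $R$ supported there. Integrate Eq.~(\ref{Q}) against $\chi^2n$ and use Eq.~(\ref{form}) to obtain
\[
\|\nabla(\chi u)\|^2+R^2\|\chi u\|^2\le CR^{-2}\int_{\mathrm{supp}\,\chi}n .
\]
Start from $\int n=R^5$ and apply this twice, with nested cutoffs. This gives $\|\chi u\|_{H^1}^2\le C/R$. By Sobolev's inequality, the part of $\zeta$ in $s\le2\epsilon_0R$ has $L^2$ norm at most $C/R$. Its image under $U_{bf}$ is $\sigma_2$.

By Eq.~(\ref{far}), the image of the rest of $\zeta$ has size $\lesssim1$ and gradient $\lesssim1/R$ for $s\le\epsilon_0R$. By symmetry it is constant on the ring. Subtracting that constant defines $\sigma_1$.

\emph{Step 4: the central case.} Use Eq.~(\ref{local}) on an inner ball centered at the origin, with $r=4\epsilon_0R$. It gives $\int\chi^4n|D^2\theta|^2\lesssim R$. Since $n\nabla\theta=\nabla n$, an integration by parts and Young's inequality give
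\[
\int\chi^4n|\nabla\theta|^4\le C\int\chi^4n|D^2\theta|^2+Cr^{-4}\int_{B_{2r}}n\lesssim R .
\]
The left side equals $256\int\chi^4|\nabla n^{1/4}|^4$. By Morrey's inequality, $n^{1/4}$ varies by $\lesssim R^{1/4}$ on each unit ball in $B_r$. By Eq.~(\ref{global}), each such ball contains a point where $n\ge cR^2$. Hence $n\ge cR^2$ throughout $B_{3\epsilon_0R}$, which proves (c). The two bounds just obtained now give $\|Q\|^2_{L^2(B_{3\epsilon_0R})}\lesssim1/R$.

Let $\chi_1$ be a fixed smooth function of $x/R$, equal to $1$ on $B_{2\epsilon_0R}$ and supported in $B_{3\epsilon_0R}$. With $\mathcal T=U_{bf}U_{bb}^{-1}$, Eq.~(\ref{Q}) gives
\[
U_{bf}\zeta=\mathcal T(\chi_1Q)+\mu'\mathcal T\chi_1+\mathcal T\big[(1-\chi_1)U_{bb}\zeta\big].
\]
The first term is $\sigma_2$. The other two have size $\lesssim1$ and gradient $\lesssim1/R$ on $B_{\epsilon_0R}$. Subtracting their value at the origin defines $\sigma_1$. \hfill$\square$

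\subsection{The number of fermions: proof of Theorem 1}

Consider any state of the original or the modified model. Let $\beta=n_b-n$ be the deformation of the BEC, and let $\Phi=U_{bf}\beta+U_{ff}n_f$. Then $H_f=-\kappa_f\Delta+W+\Phi+e'(n_f)$, with $\tilde e$ in the modified model.

Apply Eq.~(\ref{gsr}) to $u$ with the Hamiltonian of $u_b$, and to $u_b$ with the Hamiltonian of $u$. Adding the two, as in Ref.~\cite{bo}, gives
\begin{equation}\label{picone}
\kappa_b\int(n+n_b)|\nabla\tau|^2+\langle\beta,U_{bb}\beta+U_{bf}n_f\rangle=0,\qquad\tau=\ln(u_b/u).
\end{equation}
Together with Eq.~(\ref{gamma}), this implies
\begin{equation}\label{Phi}
\|\beta\|+\|\Phi\|\le C\|n_f\|,\qquad\langle n_f,\Phi\rangle\ge-\Gamma\|n_f\|^2 .
\end{equation}

In both cases $cs^2\le R^2[w(x/R)-\min w]\le Cs^2$. Apply Eq.~(\ref{form}) cube by cube. Use Lemma 2(b) where $s\le\epsilon_0R$ and Lemma 2(a) elsewhere. The result is
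\begin{equation}\label{confine}
\frac{\kappa_f}4\|\nabla\xi\|^2+\int(W-W_R)\xi^2\ge\int(cs^2-C)\xi^2 .
\end{equation}
We bound $\mu_f$ from below with Eqs.~(\ref{Phi}) and (\ref{confine}). We bound it from above with a normalized trial function spread over $s\le1$, a region of volume of order $L$, using $e'(n)\le\tilde e'(n)\le C(1+n)$. This gives
\begin{equation}\label{mu}
\frac1{N_f}\int\big[cs^2n_f+n_fe'(n_f)-\Gamma n_f^2\big]-C\le\mu_f-W_R\le C+CL^{-1/2}\|n_f\| .
\end{equation}

\emph{Part} (ii). Let $n_f\le M$ and $y=N_f/L\ge1$. The region $s\le t$ has volume at most $C(Lt^2+t^3)$. Hence $\int s^2n_f\ge cN_fy^{2/3}$. Equation (\ref{mu}) gives $y^{2/3}\le C(1+y^{1/2})$, so $y$ is bounded.

\emph{Part} (i). Take the state of the modified model, with $N_f/L$ bounded. Since $n\tilde e'(n)\ge\frac32\Gamma n^2$, Eq.~(\ref{mu}) gives
\begin{equation}\label{apriori}
\|n_f\|^2\le CN_f,\qquad|\mu_f-W_R|\le C .
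\end{equation}
Let $B$ be a unit ball in the region $s\le\epsilon_0R$. Then $\|\Phi\|^2_{L^2(B)}\le C\|\Phi\|^2/L\le C$. In the ring case this holds because $\Phi$ is axially symmetric and $B$ has at least $cR$ disjoint rotated copies.

On all other unit balls $\|\Phi\|^4_{L^2(B)}\le CN_f^2$, while $s^2\ge cR^2$. The first bound is a small fraction of the second if $N_f$ is bounded, or if $N_f\le c_1R$ with $c_1$ small. By Eq.~(\ref{form}) with $p=2$, Eq.~(\ref{confine}) then holds with $W+\Phi$ in place of $W$ and $\kappa_f/2$ in place of $\kappa_f/4$.

Following Agmon \cite{agmon}, insert $\xi=u_fe^{\min(s,l)}$ in this inequality. Equation (\ref{gsr}) gives $\langle\xi,(H_f-\mu_f)\xi\rangle\le\kappa_f\|\xi\|^2$, so $\int(cs^2-C)\xi^2\le0$. Letting $l\to\infty$,
\[
\int e^{2s}n_f\le CN_f .
\]
It follows that $\int_Bn_f\le Ce^{-s}N_f/L$ for every unit ball $B$, with $s$ taken at its center. Near the ring this uses the rotated copies again. Far from the ring it uses $e^{-s}\le C/R$.

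Finally, $-\Delta u_f\le Fu_f$ with $F=C(1+|\sigma|+|\Phi|)$, and $\|F\|_{L^2(B)}\le C(1+s)^2$. The local maximum principle (Theorem 4.1 of Ref.~\cite{hanlin}) bounds such a subsolution at the center of a unit ball by $C$ times its $L^2$ norm there, when $\|F\|_{L^2}\le1$. Rescaling from a ball of radius $(1+\|F\|_{L^2(B)})^{-2}$ gives $n_f\le C(1+s)^{12}\int_Bn_f$ at the center of $B$. Thus
\begin{equation}\label{sup}
n_f(x)\le Ce^{-s(x)/2}N_f/L .
\end{equation}
For small $N_f/L$ this is less than $n_c$, and Lemma 1 completes the proof. \hfill$\square$

\subsection{Screening in a common trap: proof of Theorem 2}

We first find the exact limit of the central case. Let $w_2$ be the quadratic form that equals $w-w(0)$ in $\Omega$.

\medskip\noindent\textbf{Lemma 3.} \emph{In the central case let $N_b\to\infty$ and $N_f\to N>0$. Take states of the modified model, or states of the original model with $n_f\le M$. Along a subsequence, $u_f$ converges uniformly and in $L^2$ to a positive solution of}
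\begin{equation}\label{limit}
\big[-\kappa_f\Delta+w_2+e'(v^2)+(U_{ff}-U_{bf}^2U_{bb}^{-1})v^2\big]v=\mu v ,
\end{equation}
\emph{with $\tilde e$ in place of $e$ for the modified model.}

\emph{Proof.} Equations (\ref{apriori}) and (\ref{sup}) hold for both kinds of state, since symmetry is not needed when $L=1$. By Lemma 2, $W-W_R\to w_2$ locally in $L^2$. Hence $u_f$ is bounded in $H^2_{\rm loc}$ and decays uniformly, so a subsequence converges. We may also assume that $\mu_f-W_R$ converges and that $\beta$ converges weakly in $L^2$.

On bounded sets, Eq.~(\ref{picone}) and Lemma 2(c) give $\|\nabla\tau\|\le C/R$, and Eq.~(\ref{global}) gives $\|\nabla\theta\|\lesssim R^{1/2}$. The difference of the equations for $u_b$ and $u$ is
\[
U_{bb}\beta+U_{bf}n_f-\text{const}=\kappa_b\big(\Delta\tau+|\nabla\tau|^2+\nabla\theta\cdot\nabla\tau\big).
\]
The right side tends to zero as a distribution. The weak limit of $U_{bb}\beta+U_{bf}n_f$ is therefore constant, and it is zero because it lies in $L^2$. This identifies the limit of $\Phi$ and gives Eq.~(\ref{limit}). \hfill$\square$

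\medskip
For a common trap and equal moments, $w_2=\delta q$ and
\begin{equation}\label{screen}
U_{ff}-U_{bf}^2U_{bb}^{-1}=-g+2\delta-\delta^2U_{bb}^{-1}.
\end{equation}
The dipolar interaction is thus screened up to order $\delta^2$. Define
\[
f(n)=An^{2/3}-gn,\qquad\tilde f(n)=f(n)+2g(n-n_*)_+ .
\]
The function $f$ is concave, with maximum $f_*=gn_*/2$ at $n_*$. The function $\tilde f$ is strictly increasing, and $gn/2\le\tilde f(n)\le C(1+n)$. Define $\bar\mu(\mathcal N)$ by
\[
\mathcal N=\int\tilde f^{-1}\big((\bar\mu-q)_+\big)\,dx .
\]
We have $f_*-f(n_*y^3)=f_*(1-y)^2(1+2y)$. Integration over the level sets of the density therefore shows that $\bar\mu=f_*$ exactly at $\mathcal N=\delta^{3/2}N_*$. From here on $\delta\to0$, and constants do not depend on $\delta$.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $0<v\in\Sigma$ solve}
\begin{equation}\label{model}
\big[-\kappa_f\Delta+\delta q+\tilde f(v^2)+\phi\big]v=\mu v ,
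\end{equation}
\emph{with $\delta^{3/2}\|v\|^2\to\mathcal N$ and $\delta^{3/2}\|\phi\|^2\to0$. Then $\mu\to\bar\mu(\mathcal N)$ if $\mathcal N>0$, and $\limsup\mu\le0$ if $\mathcal N=0$.}

\emph{Proof.} In the variable $\sqrt\delta\,x$ consider the functional
\[
\int\big[\kappa_f\delta|\nabla v|^2+(q+\phi)v^2+\tilde F(v^2)\big],\qquad\tilde F(n)=\int_0^n\tilde f .
\]
Let $\mathcal E_\delta(\mathcal N')$ be its infimum at $\int v^2=\mathcal N'$. As in Lemma 1, $v$ minimizes the functional minus $\mu\int v^2$ without constraint. So $\mu$ is the slope of a supporting line of $\mathcal E_\delta$ at the mass of $v$.

In the new variable $\phi\to0$ in $L^2$, and $\tilde F\ge gn^2/4$. Hence $\mathcal E_\delta$ converges locally uniformly to the infimum without $\phi$ and without the gradient term. That limit is convex and has derivative $\bar\mu$. The slopes of the supporting lines therefore behave as stated. \hfill$\square$

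\medskip
\emph{Proof of Theorem} 2(i). Suppose the claim fails for a given $\delta$ and arbitrarily large $N_b$. By Theorem 1(i) and Lemmas 1 and 3, the modified Eq.~(\ref{limit}) then has a solution with $0<N\le(1-\varepsilon)N_*$ and $\max v^2\ge n_c$. We show that this is impossible as $\delta\to0$.

Here $\Gamma=g-2\delta+\delta^2/\alpha$, so $n_c=n_*+O(\delta)$. By Eq.~(\ref{screen}), $v$ solves Eq.~(\ref{model}) with $\|\phi\|\le C\delta\|v^2\|$. Multiplying the equation by $v$ gives $\mu N\ge g\|v^2\|^2/4$. A trial function of width $\delta^{-1/2}$ gives $\mu\le C+C\delta^{3/4}\|v^2\|$. Hence $\|v^2\|\le C\delta^{-3/4}$ and $\|\phi\|\le C\delta^{1/4}$.

By Lemma 4, $\limsup\mu<f_*$. Choose a fixed $t$ with $t^2<n_*$ and a fixed $\lambda>0$ such that $f(t^2)\ge\mu+\lambda$. Kato's inequality gives
\[
(-\kappa_f\Delta+\lambda)(v-t)_+\le|\phi|v .
\]
The Green function of the operator on the left is positive and square integrable. Therefore $\max v\le t+C\|\phi\|\max v$. For small $\delta$ this gives $\max v^2<n_c$, a contradiction. \hfill$\square$

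\medskip
\emph{Proof of Theorem} 2(ii). Suppose the claim fails for a given $\delta$ and arbitrarily large $N_b$. By Theorem 1(ii) and Lemma 3, the stable states converge to a solution of
\[
(\mathcal H-\mu)v=0,\qquad\mathcal H=-\kappa_f\Delta+\delta q+f(v^2)+\phi ,
\]
with $v^2\le M$, $N\ge(1+\varepsilon)N_*$ and $\|\phi\|\le C\delta N^{1/2}$.

Multiplying the equation by $v$ and using $v^2\le M$ gives $\mu\ge c\delta N^{2/3}-C$. A trial function of width $\delta^{-1/4}$ gives $\mu\le f_*+C\delta^{1/2}+C\delta^{3/8}\|\phi\|$. Together these yield
\begin{equation}\label{upper}
N\le C\delta^{-3/2},\qquad\|\phi\|\le C\delta^{1/4},\qquad\mu\le f_*+o(1).
\end{equation}

Next we pass stability to the limit $N_b\to\infty$, at fixed $\delta$. Let $\xi$ be Lipschitz and compactly supported, with $\int v\xi=0$. In Eq.~(\ref{second}) take $\eta_f=\xi/v$ and $\eta_b=-v\xi/(R^2\nu_0)$, each shifted by a constant to satisfy its constraint. The shifts are $o(1)$ and $O(R^{-5})$, while $\|n_b\|=O(R^{7/2})$. By Eqs.~(\ref{global}) and (\ref{Phi}), $n_b\eta_b\to-v\xi$ in $L^2$, and the bosonic gradient term tends to zero. Since $U_{bb}-2U_{bf}+U_{ff}=-g+2\delta$, we obtain
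\begin{equation}\label{stab}
\langle\xi,(\mathcal H-\mu)\xi\rangle+2\int v^2\big[f'(v^2)+2\delta\big]\xi^2\ge0 .
\end{equation}

We test this inequality with a function of the solution itself, as is usual for stable solutions of elliptic equations \cite{farina}. Put $v_*=\sqrt{n_*}$, $p=(v-v_*)_+$ and $\chi=\cos(\mathbf K\cdot x+\vartheta)$. Choose $\vartheta$ so that $\int vp\chi=0$, and take $\xi=p\chi$. The equation for $v$, integrated against $\chi^2p$, gives
\[
\langle\xi,(\mathcal H-\mu)\xi\rangle=\kappa_f\int p^2|\nabla\chi|^2+v_*\int\chi^2p\,\big[\mu-\delta q-f(v^2)-\phi\big].
\]
For $v_*<v\le\sqrt M$, concavity gives $f_*-f(v^2)\le|f'(v^2)|\,p\,(v+v_*)$. Hence
\[
v_*p\,[f_*-f(v^2)]+2v^2f'(v^2)p^2\le-|f'(v^2)|\,p^3(2v+v_*)\le-cp^4 .
\]
Also $\int(p+p^2)\le CN$. For $|\mathbf K|\le\delta^{1/4}$, Eqs.~(\ref{upper}) and (\ref{stab}) therefore give $\int\chi^2p^4=o(\delta^{-3/2})$.

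By Plancherel's theorem, $\mathbf K$ can be chosen in this ball so that
\[
\Big|\int p^4e^{2i\mathbf K\cdot x}\Big|^2\le C\delta^{-3/4}\int p^8\le C\delta^{-9/4}.
\]
It follows that $\int p^4=o(\delta^{-3/2})$. By H\"older's inequality, $\int p^2=o(\delta^{-3/2})$ as well.

Thus $v$ solves Eq.~(\ref{model}) with $\phi$ replaced by $\phi-2g(v^2-n_*)_+$, and Lemma 4 applies. Since $N\ge(1+\varepsilon)N_*$, it gives $\liminf\mu>f_*$. This contradicts Eq.~(\ref{upper}). \hfill$\square$

\subsection{The regime $a_b<a_{dd}$: proof of Theorem 3}

Now $\alpha<0$. Suppose there is a sequence of stable states with $n_f\le M$, $N_b\ge1$ and $N_b+N_f\to\infty$. Put $X=\|n_b\|^2$. Let $T_b,T_f$ be the gradient energies, $E_{\rm tr}$ the trap energy and $E_{\rm int}$ the interaction energy. Both $\|n_f\|^2$ and $\int e(n_f)$ are at most $CN_f$. Stationarity under dilations gives the virial identity
\begin{equation}\label{virial}
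E_{\rm tr}=T_b+T_f+\int e(n_f)+\tfrac32E_{\rm int}.
\end{equation}
For $K\ge1$, let $\bar n_j$ be the density with Fourier transform $e^{-k^2/K^2}\hat n_j$. Using $\sqrt{\bar n_j}$ as a trial function for $H_j$ gives
\begin{equation}\label{smooth}
T_j+\sum_i\langle n_j-\bar n_j,U_{ji}n_i\rangle\le CK^2N_j .
\end{equation}

With $K=1$, Eqs.~(\ref{virial}) and (\ref{smooth}) give $E_{\rm tr}\le C(N_b+N_f+X)$. On the other hand, $E_{\rm tr}+X\ge c(N_b^{7/5}+N_f^{5/3})$. For the bosons this follows by considering the ball of radius $N_b^{1/5}$. For the fermions it follows from $n_f\le M$. Hence $N_b$ and $N_f$ are $o(X)$, and by Eq.~(\ref{smooth}) so is $T_f$.

Let $d\varpi$ be the probability measure proportional to $|\hat n_b|^2d\mathbf k$. Put $Z=X/N_b\to\infty$ and $J=\ln Z$. As $K$ ranges over $[Z^{3/8},Z^{7/16}]$, the shells $K/J<k<JK$ include a growing number of disjoint ones. We can therefore choose $K$ so that its shell has measure $o(1)$. Define
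\[
p=\int_{k\le K/J}d\varpi,\qquad S=\int_{k\ge JK}\hat U_{bb}\,d\varpi .
\]
Since $K^2N_b=o(X)$, Eq.~(\ref{smooth}) gives
\[
T_b/X+S\le o(1).
\]

By Plancherel's theorem there is a vector $\mathbf K$ within $K/J$ of $(K,0,0)$ with $|\hat n_b(\mathbf K)|^2\le CXJ^3/K^3=o(N_b^2)$. Let $\eta_b$ be $e^{i\mathbf K\cdot x}$ minus its mean over $n_b$, and let $\eta_f=0$. Add Eq.~(\ref{second}) for the real and imaginary parts of $\eta_b$. This gives $\int\hat U_{bb}(\mathbf k+\mathbf K)\,d\varpi\ge-o(1)$, that is,
\[
\alpha p+S\ge-o(1).
\]
As $\alpha<0$, the last two displays force $T_b/X$, $p$ and $S$ to tend to zero. Hence $E_{\rm int}=o(X)$, and $E_{\rm tr}=o(X)$ by Eq.~(\ref{virial}).

Finally, deform both clouds at fixed atom numbers by the maps $x_l\to x_l+tx_1$, for $l=1,2,3$. Add the three second derivatives of $E$ at $t=0$. The gradient, trap and Fermi energies contribute $o(X)$. In $E_{\rm int}$ the multiplier $\hat U_{ij}$ is replaced by
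\[
k^2\partial_{k_1}^2\hat U_{ij}+4k_1\partial_{k_1}\hat U_{ij}+2\hat U_{ij}=\partial_{k_1}^2(k^2\hat U_{ij})=2(g_{ij}-d_id_j).
\]
The sum is therefore $\alpha X+o(X)<0$. This contradicts stability. \hfill$\square$

\section{Summary and discussion}

We have shown that the critical atom number found numerically in Ref.~\cite{adhikari} is not a general property of the dipolar boson-fermion mixture. Among states of bounded fermion density it always exists for $a_b<a_{dd}$. For $a_b>a_{dd}$ the bosons can protect the fermions from collapse in two ways. Their stray field can form a ring whose length, and hence capacity, grows as $N_b^{1/5}$ at fixed traps and couplings. In a common trap they flatten the potential and screen the dipolar interaction, and the fermionic threshold diverges according to Eq.~(\ref{Nstar}).

The existence statements hold against all small perturbations in the energy space, including those that break axial symmetry. The nonexistence statements are restricted to nodeless states with an arbitrary fixed bound on the fermion density. We have not treated the borderline $a_b=a_{dd}$, or the remaining geometries, in which $w$ is smallest on the surface of the BEC or on the axis outside it. The constants in Theorems 1 and 3 are not evaluated.

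These results concern the mean-field model. Near $N_*$ the Fermi momentum is of order $1/a_b$, and the limit $N_b\to\infty$ eventually leaves the dilute regime. Exchange \cite{baillie}, quantum fluctuations \cite{droplet} and three-body loss will therefore shift the thresholds in an experiment. It would be interesting to learn how much of the ring and screening mechanisms survives these corrections.

\end{document}
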